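# The two-spectra problem for mass perturbations of Jacobi operators with arbitrary spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Rio, Kudryavtsev and Silva characterized the spectra of a Jacobi operator before and after a change of the first mass, assuming that the spectra are discrete. We remove this assumption. We characterize all pairs of closed sets that occur, bounded or not, and count the operators with given spectra. When the displacements of the eigenvalues have regular size, we show that solvability is equivalent to the divergence of a single integral. This test is new for discrete spectra as well.

## 1. The problem and earlier results

A *Jacobi operator* is a self-adjoint extension $H$ in $\ell^2(\mathbb N)$ of the operator defined on finite sequences by a Jacobi matrix with diagonal entries $q_n\in\mathbb R$ and off-diagonal entries $b_n>0$. Put
$$H(\theta)=THT,\qquad T=\operatorname{diag}(\theta,1,1,\dots),\quad\theta>0 .$$
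In a mass-spring chain, this multiplies the first mass by $\theta^{-2}$.

Let $A,B\subset\mathbb R$ be infinite closed sets. A *solution* for $(A,B)$ is a pair $(H,\theta)$ with
$$0<\theta<1,\qquad \operatorname{spec}H=A,\qquad\operatorname{spec}H(\theta)=B .$$
The case $\theta>1$ is obtained by exchanging $A$ and $B$.

The main theorem of del Rio, Kudryavtsev and Silva [5, Theorem 5.1] treats discrete sets $A=\{\lambda_k\}$ and $B=\{\mu_k\}$ not containing $0$. They are the two spectra if and only if they interlace appropriately, $\sum(\mu_k-\lambda_k)$ converges, and the polynomials belong to and are dense in $L^2(\sum\tau_n\delta_{\lambda_n})$, where
$$\tau_n=\frac{\mu_n-\lambda_n}{\lambda_n\left(\prod_k\mu_k/\lambda_k-1\right)}\prod_{k\ne n}\frac{\mu_k-\lambda_n}{\lambda_k-\lambda_n}.$$
The pair $(H,\theta)$ is then unique. Theorems 5.2 and 5.3 of [5] treat the eigenvalue $0$ and essential self-adjointness.

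The same authors extended this work to a change of a mass and a spring [6] and to interior sites [7]. These inverse results also assume discrete spectrum and retain a density condition for an auxiliary measure. For the density problem for discrete measures, see Borichev and Sodin [3].

For general spectrum, del Rio and Silva [8] proved interlacing in the gaps of the essential spectrum. Teschl [15] developed inverse theory with a spectral shift function as the data. Poltoratski [12] used spectral shifts to study which pure point spectral types can be related by an abstract rank-one perturbation. To my knowledge, neither existence nor uniqueness was settled for the present problem with arbitrary closed sets as data.

## 2. Results

Polynomials are real, and $|X|$ is the Lebesgue measure of $X$. Let $K$ be the set of finite accumulation points of $A$, and put
$$A^\circ=A\setminus(K\cup\{0\}),\qquad B^\circ=B\setminus(K\cup\{0\}).$$
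A *cell* is a component of $\mathbb R\setminus(A\cup B\cup\{0\})$. Its *inner* endpoint is the one nearer to $0$. Its *outer* endpoint may be infinite. A cell is *free* if both endpoints lie in $K\setminus\{0\}$.

Let $E$ be the union of the cells whose inner endpoint is in $B^\circ$ or whose outer endpoint is in $A^\circ$. In the setting of [5], $E$ is the union of the intervals between $\mu_k$ and $\lambda_k$.

For a real function $v$, locally integrable on $\mathbb R\setminus\{0\}$, put
$$S(v)=E\cup\bigl(K\cap\{v<0\}\bigr)\cup\bigcup\Bigl\{G \text{ a free cell}:\int_Gv<0\Bigr\},\qquad D(v)=\int_{S(v)\triangle\{v<0\}}|v|\,dt .$$
Thus $D(v)$ measures the failure of $v$ to be negative on $E$, of one sign on each free cell, and positive on the other cells. Finally, let
$$\mathcal V=\{p(t)\operatorname{sgn}t: p\text{ a polynomial}\},\qquad f=1_{[0,1]} .$$

**Theorem 1 (existence).** *The pair $(A,B)$ has a solution if and only if the following conditions hold.*

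**(I)** *$K$ is also the set of accumulation points of $B$; $A^\circ\cap B^\circ=\emptyset$; $0\in A$ if and only if $0\in B$; and no cell has both endpoints in $A^\circ$ or both in $B^\circ$.*

**(II)** *$\int_E|t|^j\,dt<\infty$ for $j=-1,0,1,\dots$*

**(III)** *If $K=\emptyset$, then*
$$\inf\{D(p/|t|^k): p\text{ a polynomial},\ p(0)=1\}=0,$$
*where $k=3$ if $0\notin A$ and $k=1$ if $0\in A$. If $K\neq\emptyset$, there are $v_n\in\mathcal V$ such that $v_n\to f$ in $L^1_{\rm loc}(\mathbb R)$ and*
$$\sup_nD(v_n)<\infty,\qquad \sup_n\int_{S(v_n)}|t|^j\,dt<\infty\quad(j=0,1,\dots).$$

*When $K=\emptyset$ and $0\notin A$, the matrix of the solution is essentially self-adjoint if and only if the infimum also vanishes for $k=1$.*

Condition (III) involves only the geometry of the two sets. It is still an approximation condition, but it can often be decided explicitly.

**Theorem 2 (explicit tests).** *Assume (I) and (II).*

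*(a) If the measure $1_E\,dt/|t|$ is determined by its moments, there is a solution. In particular, two bounded sets have a solution if and only if (I) holds and $\int_Edt/|t|<\infty$.*

*(b) Put $\tilde E=E$, or assume $E\subset(-\infty,0)$ and put $\tilde E=\{s:-s^2\in E\}$. Let $Q\ge0$ be nondecreasing on $[0,\infty)$, with $Q(e^u)$ convex for large $u$. Suppose that for some $c,C,L>0$ and all large $|x|$,*
$$e^{-CQ(|x|)}\le|\tilde E\cap[x,x+L]|\le e^{-cQ(|x|)} .$$
*Then there is a solution if and only if*
$$\int_1^\infty \frac{Q(x)}{x^2}\,dx=\infty .$$
*Sufficiency uses only the upper bound, and necessity only the lower bound.*

No separation of the eigenvalues is assumed. As an example, for $\beta>0$ the sequences
$$\lambda_k=-k^2,\qquad\mu_k=-k^2+\exp\bigl(-k/\log^\beta(k+1)\bigr)\qquad(k\ge1)$$
have a solution exactly when $\beta\le1$.

**Theorem 3 (uniqueness).** *Suppose that $(A,B)$ has a solution, and let $N\le\infty$ be the number of free cells.*

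*(a) If $0\in A$, or $|K|>0$, or $N=\infty$, there are infinitely many solutions. Otherwise there are exactly $2^N$.*

*(b) Let $|K|=0$ and $N=0$, and put $a=\exp(-\int_Edt/|t|)$. The possible values of $\theta$ are given by $\theta^2=a$ if $0\notin A$, by $\theta^2<a$ if $0\in A\setminus K$, and by $\theta^2\le a$ if $0\in K$. Each gives exactly one $H$, whose Weyl function $m$ satisfies*
$$\theta^2-(1-\theta^2)z\,m(z)=\exp\Bigl(-\int_E\frac{\operatorname{sgn}t}{t-z}\,dt\Bigr).$$

*(c) Let $U$ be the union of the cells with an endpoint in $A^\circ\cup B^\circ$. The spectra determine $(H,\theta)$ among all pairs with $\theta\ne1$ if and only if*
$$0\notin A,\qquad |K|=0,\qquad N=0,\qquad \int_U\frac{dt}{|t|}=\infty .$$

Thus uniqueness can hold with a Cantor set as essential spectrum. On the other hand, suppose $A^\circ$ and $B^\circ$ lie in $(-2,-1)$, alternate, and accumulate exactly at $K=\{-2,-1\}$. Then exactly two pairs $(H,\theta)$ have these spectra, one with $\theta<1$ and one with $\theta>1$.

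Springs and interior masses are treated in Section 9.

## 3. Tools

Measures are positive and have all moments, unless stated otherwise. Write $\nu\sim\nu'$ if they have the same moments. A measure is *determinate* if no other measure has its moments, and *non-discrete* if its support has a finite accumulation point. Let $(e_n)$ be the standard basis of $\ell^2(\mathbb N)$.

We use the following classical facts. For (M1)–(M4), see [1, 13, 14].

**(M1)** The map from $H$ to the spectral measure $\rho$ of $e_1$ is a bijection from Jacobi operators onto the infinitely supported probability measures with polynomials dense in $L^2(\rho)$. The vector $e_1$ is cyclic, so $\operatorname{spec}H=\operatorname{supp}\rho$. The matrix is essentially self-adjoint if and only if $\rho$ is determinate. Otherwise the spectrum is discrete.

**(M2)** (M. Riesz.) A measure $\nu$ is determinate if and only if polynomials are dense in $L^2((1+t^2)\nu)$.

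**(M3)** A measure $\nu$ is indeterminate if and only if $|p(i)|\le C\|p\|_{L^2(\nu)}$ for all polynomials $p$. In that case $\max_{|z|\le r}|p|\le C_r\|p\|_{L^2(\nu)}$ for every $r$. In particular, a measure dominated by a multiple of a determinate measure is determinate.

**(M4)** We have
$$\kappa(\nu):=\inf_{p(0)=1}\int p^2\,d\nu=\max_{\nu'\sim\nu}\nu'(\{0\}).$$
If $\nu(\{0\})=0$, then $\nu$ is determinate if and only if $\kappa(\nu)=0$.

**(M5)** (A form of Carleman's theorem [4, 10].) Let $Q\geq0$ be nondecreasing, with $Q(e^u)$ eventually convex and $\int_1^\infty Q/x^2=\infty$. If $\int e^{Q(|t|)}d\nu<\infty$, then $\nu$ is determinate.

**(M6)** (Ingham [9].) Let $Q\ge0$ be nondecreasing, with $\int_1^\infty Q/x^2<\infty$. There are entire functions $\varphi$ of arbitrarily small exponential type with $\varphi(0)=1$ and $|\varphi(x)|\le C_\varphi e^{-Q(|x|)}$ on $\mathbb R$.

A *phase* is a measurable function $\xi:\mathbb R\to[0,1]$, taken modulo null sets, with $\int|t|^j\xi<\infty$ for all $j\ge0$. Put
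$$c_j(\xi)=\int t^j\xi(t)\operatorname{sgn}t\,dt .$$
A point is *regular* for $\xi$ if, on each of two small intervals adjoining it from the left and right, $\xi$ is constant with value $0$ or $1$.

The next lemma is the classical Markov–Krein correspondence [2, 11] in our normalization.

**Lemma 1.** *The formula*
$$M(z):=\int\frac{z}{z-t}\,d\sigma(t)=\exp\Bigl(-\int\frac{\xi(t)\operatorname{sgn}t}{t-z}\,dt\Bigr)\tag{1}$$
*defines a bijection $\xi\mapsto\sigma=\sigma_\xi$ from phases onto probability measures with all moments. Moreover:*

*(a) $\sigma_\xi\sim\sigma_\zeta$ if and only if $c_j(\xi)=c_j(\zeta)$ for all $j\ge0$.*

*(b) $a_\xi:=\sigma_\xi(\{0\})=\exp(-\int\xi/|t|)$.*

*(c) The non-regular points of $\xi$ are exactly the accumulation points of $\operatorname{supp}\sigma_\xi$.*

*(d) If $\xi=\zeta$ off a compact set $Z$, then $\sigma_\zeta=e^u\sigma_\xi$ off $Z$, where $u$ is real and continuous on $\mathbb R\setminus Z$ and tends to $0$ at infinity.*

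*Proof.* By [2], the nonzero Herglotz functions are exactly
$$F(z)=\exp\Bigl(c+\int\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\eta(t)\,dt\Bigr),\qquad c\in\mathbb R,\quad0\le\eta\le1,$$
where $\pi\eta=\arg F(\cdot+i0)$. The function $-1/z$ has $\eta=1_{t>0}$. Write $\eta=1_{t>0}-\xi\operatorname{sgn}t$ and $M=-zF$.

The function $F$ equals $\int d\sigma/(t-z)$ for a probability measure $\sigma$, with no moments assumed, exactly when $M(iy)\to1$ as $y\to\infty$. By monotone convergence applied to $\log|M(iy)|$, this happens exactly when $\int\xi/(1+|t|)<\infty$ and $M$ is the exponential in (1). Then
$$\operatorname{Re}M(iy)=\int\frac{y^2\,d\sigma}{t^2+y^2},\qquad-\log|M(iy)|=\int\frac{|t|\xi\,dt}{t^2+y^2}.\tag{2}$$

If either $\sigma$ or $\xi\,dt$ has all moments, then $M(iy)$ and $\log M(iy)$ have full asymptotic expansions in $1/(iy)$ with real coefficients. Repeated monotone convergence in (2) shows that the other measure has all moments too. Comparing expansions gives the formal identity
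$$\sum_{j\ge0}z^{-j}\int t^jd\sigma=\exp\sum_{j\ge0}c_j(\xi)z^{-j-1},$$
which proves (a). Letting $y\to0$ gives (b).

At a regular point, (1) shows that $F$ continues meromorphically and is real on the nearby real axis. Conversely, such a continuation has constant sign on each side of the point, so the point is regular. Stieltjes inversion gives (c). It also gives (d), with $u(z)=\int_Z(\xi-\zeta)\operatorname{sgn}t\,dt/(t-z)$. ∎

The next lemma also follows from a theorem of Yuditskii [16]. We include a short proof.

**Lemma 2.** *Let $\mu$ be determinate and non-discrete. If $\nu\le C\mu$ off a compact set, then $\nu$ is determinate. Consequently, if $\sigma_\xi$ is determinate and non-discrete, and $\zeta=\xi$ off a compact set, then $\sigma_\zeta$ is determinate.*

*Proof.* By (M1), (M2) and induction, $(1+t^2)^j\mu$ is determinate for every $j$. Suppose $\nu$ is indeterminate and $\nu\le C\mu$ off $[-R,R]$, where $R\ge1$. Put $\|p\|_*=\max_{|z|\le2R}|p|$. By (M3),
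$$\|p\|_*\le C'\|p\|_{L^2(\mu)}+C'\max_{[-R,R]}|p| .$$
Applying this to $z^jp$ gives
$$(2R)^j\|p\|_*\le C'\|t^jp\|_{L^2(\mu)}+C'R^j\|p\|_* .$$
For $2^j>C'$, the last term can be absorbed. Then $(1+t^2)^j\mu$ is indeterminate by (M3), a contradiction. The last assertion follows from Lemma 1(d). ∎

## 4. From operators to phases

Assume (I). A phase is *compatible* if $\int\xi/|t|<\infty$ and

- $\xi=1$ on $E$;
- $\xi$ is constant, with value $0$ or $1$, on each free cell;
- $\xi=0$ on every other cell.

Its values on $K$ are otherwise unrestricted. Moving away from $0$, a compatible phase jumps up at each point of $B^\circ$ and down at each point of $A^\circ$. Call it *full* if no point of $K$ is regular.

A value $\theta\in(0,1)$ is *permitted* for $\xi$ if $\theta^2\le a_\xi$, with equality when $0\notin A$ and strict inequality when $0\in A\setminus K$.

**Lemma 3.** *If a solution exists, then (I) and (II) hold. Under (I), the relation*
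$$\sigma_\xi=\theta^2\delta_0+(1-\theta^2)\rho\tag{3}$$
*gives a bijection between solutions and pairs $(\xi,\theta)$ such that $\xi$ is compatible and full, $\theta$ is permitted, and polynomials are dense in $L^2(\rho)$. Every compatible full phase has a permitted $\theta$.*

*Proof.* Let $(H,\theta)$ be a solution with spectral measure $\rho$, and define $\xi$ by (3). Let $m(z)=\int d\rho/(t-z)$, and let $m_\theta$ be the corresponding function for $H(\theta)$. We have
$$H(\theta)-z=T\bigl(H-z-z(\theta^{-2}-1)\langle e_1,\cdot\rangle e_1\bigr)T.$$
The rank-one resolvent formula gives, as in [5],
$$M=\theta^2-(1-\theta^2)zm,\qquad \frac1{m_\theta}=\frac Mm=\frac{\theta^2}m-(1-\theta^2)z.\tag{4}$$

Both operators have simple spectrum, and their difference has finite rank. So $K$ is the set of accumulation points of both spectra, and the functions in (4) are meromorphic off $K$. By (4), $0\in A$ if and only if $0\in B$. Also by (4), off $K\cup\{0\}$ the poles of $M$ form $A^\circ$ and its zeros form $B^\circ$.

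The Herglotz function $-M/z$ has simple zeros and poles and increases between poles. On a cell, $\xi=1$ if $M<0$, and $\xi=0$ if $M>0$. Hence, moving away from $0$, $\xi$ jumps up at zeros and down at poles. This proves (I) and fixes $\xi$ on cells with an endpoint in $A^\circ\cup B^\circ$.

Since $a_\xi\ge\theta^2$, we have $\int\xi/|t|<\infty$. So $\xi=0$ on cells with an endpoint at $0$ or infinity. Thus $\xi$ is compatible, and (II) holds. It is full by Lemma 1(c), and $\theta$ is permitted by (3).

Conversely, let $\xi$ be compatible and full. By Lemma 1(c), the accumulation set of $\operatorname{supp}\sigma_\xi$ is $K$. The support is infinite even when $K=\emptyset$, because $\xi$ then has infinitely many jumps and $M$ is not rational. Hence $0<a_\xi<1$, and a permitted $\theta$ exists.

Define $\rho$ by (3). If polynomials are dense in $L^2(\rho)$, then (M1) gives a unique $H$. By the first part, the spectra of $H$ and $H(\theta)$ contain $K$, and off $K\cup\{0\}$ they consist of the downward and upward jumps of $\xi$, respectively. Since $\theta$ is permitted, they contain $0$ exactly when $A$ does. So they are $A$ and $B$. ∎

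## 5. Duality

For measurable $\xi:\mathbb R\to[0,1]$, put
$$\Delta(v;\xi)=\int\bigl(v_+\xi+v_-(1-\xi)\bigr)\,dt .$$
This is subadditive and positively homogeneous in $v$. For $0\le\zeta\le1$,
$$\int\bigl(v(\xi-\zeta)\bigr)_+\le\Delta(v;\xi).\tag{5}$$
Comparing integrals over $K$ and over each cell gives
$$D(v)=\Delta(v;1_{S(v)})\le\Delta(v;\xi)\qquad\text{for every compatible }\xi.\tag{6}$$

We use a separation argument from the theory of the Markov moment problem [11].

**Lemma 4.** *Let $V$ be a real vector space of countable dimension whose elements $v$ are locally integrable on $\mathbb R\setminus\{0\}$ and satisfy $v\xi\in L^1$. Let $\ell$ be linear on $V$, with $\ell\le\Delta(\cdot\,;\xi)$. Then there are functions $0\le\zeta_n\le1$, compactly supported in $\mathbb R\setminus\{0\}$, such that*
$$\int v\zeta_n\to\int v\xi-\ell(v)\qquad(v\in V).$$

*Proof.* On a finite-dimensional subspace, the functionals $v\mapsto\int v\zeta$, with $\zeta$ as stated, form a convex set. Their infimum at $v$ is $-\int v_-$. Since $\Delta(v;\xi)=\int v\xi+\int v_-$, we have $\int v\xi-\ell(v)\ge-\int v_-$. So this functional cannot be strictly separated from the convex set, and lies in its closure. Now exhaust $V$ by finite-dimensional subspaces. ∎

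Write $\sigma_\xi^\circ=\sigma_\xi-a_\xi\delta_0$ and
$$d_k(\xi)=\inf_{p(0)=1}\Delta(p/|t|^k;\xi).$$

**Lemma 5.** *Let $\xi$ be a phase, and put $a=a_\xi$. Then*
$$d_1(\xi)=\log\Bigl(1+\frac{\kappa(\sigma_\xi^\circ)}a\Bigr)\quad\text{if }\int\frac{\xi}{|t|}<\infty,\qquad d_3(\xi)=\frac{\kappa(t^{-2}\sigma_\xi^\circ)}a\quad\text{if }\int\frac{\xi}{|t|^3}<\infty .$$

*Proof.* We first show that $d_k(\xi)$ is the largest $b\ge0$ for which some phase $\zeta$ satisfies
$$\zeta|t|^{-k}dt+b\delta_0\sim\xi|t|^{-k}dt.\tag{7}$$
By (5), relation (7) implies $b\le d_k(\xi)$.

For the converse, apply Lemma 4 with $\ell(p/|t|^k)=d_k(\xi)p(0)$. All moments of $\zeta_n|t|^{-k}dt$ converge. Along a subsequence, $\zeta_n\to\zeta$ weak-* in $L^\infty$, and these measures converge weakly to $\zeta|t|^{-k}dt+b'\delta_0$ with $b'\ge0$. Boundedness of the higher moments lets each moment pass to the limit. So (7) holds with $b=d_k(\xi)+b'$.

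For $k=1$, Lemma 1(a,b) shows that (7) means $\sigma_\zeta\sim\sigma_\xi$ and $a_\zeta=ae^b$. By (M4), the largest possible $a_\zeta$ is $\kappa(\sigma_\xi)=a+\kappa(\sigma_\xi^\circ)$. This proves the first formula.

For $k=3$, take any phase $\zeta$ with $a_\zeta>0$, and let $M$ be its function (1). From (2),
$$\frac{\operatorname{Re}M(iy)-a_\zeta}{y^2}=\int\frac{d\sigma_\zeta^\circ}{t^2+y^2},\qquad\frac{\log|M(iy)|-\log a_\zeta}{y^2}=\int\frac{\zeta\,dt}{|t|(t^2+y^2)}.\tag{8}$$
Put $s_j=\int t^jd\sigma_\zeta^\circ$ and $c_j=c_j(\zeta)$. As $z=iy\to0$, dominated convergence gives
$$M(z)=a_\zeta-s_{-1}z-s_{-2}z^2+o(z^2)\qquad\text{if }s_{-2}<\infty,$$
$$\log M(z)=-c_{-1}-c_{-2}z-c_{-3}z^2+o(z^2)\qquad\text{if }c_{-3}<\infty .$$
Either expansion makes both left sides in (8) bounded. Hence $s_{-2}<\infty$ if and only if $c_{-3}<\infty$, and then
$$a_\zeta=e^{-c_{-1}},\qquad s_{-1}=a_\zeta c_{-2},\qquad s_{-2}=a_\zeta\bigl(c_{-3}-\tfrac12c_{-2}^2\bigr).$$

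Relation (7) says that $c_j(\zeta)=c_j(\xi)$ for $j\ge-2$ and $c_{-3}(\zeta)=c_{-3}(\xi)-b$. By the last display and Lemma 1(a), this is equivalent to
$$\sigma_\zeta=a\delta_0+t^2\nu\quad\text{for some }\nu\sim t^{-2}\sigma_\xi^\circ\text{ with }\nu(\{0\})=ab .$$
Every $\nu\sim t^{-2}\sigma_\xi^\circ$ defines a phase in this way. Now (M4) gives the second formula. ∎

Say that a phase $\xi$ has *property (P)* if there are $v_n\in\mathcal V$ with $v_n\to f$ in $L^1_{\rm loc}$ and $\sup_n\Delta(v_n;\xi)<\infty$. Changing $\xi$ on a bounded set does not affect (P).

**Lemma 6.** *(a) If $\xi$ has (P), then $\sigma_\xi$ is determinate.*

*(b) If $\sigma_\xi$ is determinate and non-discrete, then for all $R,\varepsilon>0$ there is $u\in\mathcal V$ with*
$$\int_{-R}^R|u-f|\le\varepsilon,\qquad\Delta(u-f;\xi)\le\varepsilon .$$
*In particular, $\xi$ has (P).*

*Proof.* (a) Suppose $\sigma_\zeta\sim\sigma_\xi$ with $\zeta\ne\xi$. Then $g=(\xi-\zeta)\operatorname{sgn}t$ is nonzero and annihilates all polynomials. Write $v_n=p_n\operatorname{sgn}t$. Since $\int p_ng=0$, (5) gives $\int|p_ng|\le2\Delta(v_n;\xi)\le C$.

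Let $h(z)=\int g(t)\,dt/(t-z)$. Since $g$ annihilates $(p_n(t)-p_n(z))/(t-z)$,
$$|p_n(z)h(z)|=\Bigl|\int\frac{p_ng}{t-z}\,dt\Bigr|\le\frac C{|\operatorname{Im}z|}.$$
In each half-plane, $h$ is a nonzero $H^2$ function, so $\log|h|$ is area-integrable on bounded sets. The subharmonic functions $\log|p_n|$ therefore have a common locally integrable majorant. By the mean value inequality, the $p_n$ are locally uniformly bounded on $\mathbb C$. A subsequence converges to an entire function equal to $1_{[0,1]}$ almost everywhere on $\mathbb R$, which is impossible.

(b) Let $\xi'=\frac12$ on $[-R,R]$ and $\xi'=\xi$ elsewhere. By Lemma 2, $\sigma_{\xi'}$ is determinate. Both quantities to be estimated are at most $2\Delta(u-f;\xi')$. So it suffices to show that
$$d:=\inf_{u\in\mathcal V}\Delta(u-f;\xi')=0 .$$
Apply Lemma 4 to $\xi'$ on $\mathcal V+\mathbb Rf$, with $\ell(u-sf)=sd$. Since $|t|^{2j+1}\in\mathcal V$, each moment of $\zeta_n\,dt$ is bounded in $n$. A weak-* limit point $\zeta$ is therefore a phase with $c_j(\zeta)=c_j(\xi')$ for all $j\geq0$, and $\int f\zeta=\int f\xi'+d$. Determinacy forces $\zeta=\xi'$, so $d=0$. ∎

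## 6. Proof of Theorem 1

By Lemma 3 we may assume (I) and (II). We first show that property (P) can be preserved while making a phase full.

**Lemma 7.** *If some compatible phase $\xi_0$ has (P), then there is a solution.*

*Proof.* Take $v_n$ as in (P). After passing to a subsequence, $\int_{-n}^n|v_n|\le2$. The function
$$W(t)=|t|^{-1}+e^{|t|}+\sum_{n<|t|}|v_n(t)|$$
is locally bounded on $\mathbb R\setminus\{0\}$. Suppose $0\le\xi\le1$ and $\int W|\xi-\xi_0|<\infty$. Then $\xi$ is a phase with $\int\xi/|t|<\infty$. It has (P), because
$$\Delta(v_n;\xi)\le\Delta(v_n;\xi_0)+2+\int W|\xi-\xi_0| .$$
We construct such a $\xi$ that is compatible and full.

On $K\setminus\{0\}$, put $\xi=(1-\epsilon)\xi_0+\epsilon/2$, where $\epsilon(t)=e^{-|t|}/W(t)$. Thus $0<\xi<1$ there.

Next, enumerate as $O_1,O_2,\dots$ the open intervals with rational endpoints that contain infinitely many free cells and whose closures avoid $0$. In each $O_i$, choose two free cells not chosen before, so short that the integral of $W$ over their union is less than $2^{-i}$. Set $\xi=0$ on one and $\xi=1$ on the other. Elsewhere keep $\xi=\xi_0$. Then $\int W|\xi-\xi_0|<\infty$, and $\xi$ is compatible.

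Suppose some $x\in K$ is regular. Since $A$ accumulates at $x$, there is an open interval $O\not\ni0$ that meets $A$ and on which $\xi$ is constant with value $0$ or $1$. Then $|K\cap O|=0$. Also, $O$ misses $A^\circ\cup B^\circ$, since $\xi$ jumps at those points.

Hence $K\cap O=A\cap O$ is a nonempty null set without isolated points. Every neighbourhood of one of its points contains infinitely many free cells. So $O$ contains some $O_i$, and $\xi$ is not constant on $O$. This contradiction shows that $\xi$ is full.

By Lemma 6(a), $\sigma_\xi$ is determinate. For any permitted $\theta$, the measure $\rho$ in (3) is then determinate, and Lemma 3 gives a solution. ∎

### The case $K=\emptyset$

The only compatible phase is $\xi=1_E$. It vanishes near $0$, and $D=\Delta(\cdot\,;\xi)$.

If $0\notin A$, then $\rho$ is a multiple of $\sigma_\xi^\circ$, whose support avoids a neighbourhood of $0$. By (M2), polynomials are dense in $L^2(\rho)$ if and only if $t^{-2}\sigma_\xi^\circ$ is determinate. By (M4) and Lemma 5, this means $d_3(\xi)=0$. Similarly, $\rho$ is determinate if and only if $d_1(\xi)=0$.

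If $0\in A$, then $\rho$ is a positive combination of $\delta_0$ and $\sigma_\xi^\circ$. If polynomials are dense, approximating $1_{\{0\}}$ gives $\kappa(\sigma_\xi^\circ)=0$. Conversely, suppose $\kappa(\sigma_\xi^\circ)=0$. Then $1_{\{0\}}$ is in the closure of the polynomials, and $\sigma_\xi^\circ$ is determinate, so polynomials are dense in $L^2(\rho)$. By Lemma 5, the condition is $d_1(\xi)=0$.

In both cases Lemma 3 completes the proof.

### The case $K\ne\emptyset$: necessity

Let $\xi$ be the phase of a solution. By (M1) and Lemma 2, $\sigma_\xi$ is determinate and non-discrete. Put $w_n=\sum_{j=0}^n|t|^{2j+1}\in\mathcal V$, and choose $\varepsilon_n>0$ with
$$\varepsilon_n\Bigl(1+\int w_n\xi+\int_{-n}^nw_n\Bigr)\le\frac1n .$$
Take $u_n$ from Lemma 6(b) with $R=n$ and $\varepsilon=\varepsilon_n$, and put $v_n=u_n+\varepsilon_nw_n$. Then $v_n\to f$ in $L^1_{\rm loc}$. By (6) and subadditivity, $D(v_n)\le\Delta(v_n;\xi)\le2$.

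We claim that
$$\varepsilon_n\int_{S(v_n)}w_n(1-\xi)\le\int(u_n)_-(1-\xi)\le\varepsilon_n .$$
For the first inequality, consider the three parts of $S(v_n)$. On $E$ we have $1-\xi=0$. On $K\cap\{v_n<0\}$ we have $\varepsilon_nw_n\le(u_n)_-$. On a free cell $G\subset S(v_n)$, the phase is constant and $\varepsilon_n\int_Gw_n\le\int_G(u_n)_-$. The second inequality holds because $(u_n)_-\le(u_n-f)_-$.

Consequently,
$$\int_{S(v_n)}|t|^{2j+1}\le1+\int|t|^{2j+1}\xi\qquad(n\ge j).$$
The finitely many integrals with $n<j$ are also finite. Indeed, $\Delta(v_n;\xi)<\infty$ forces $\{v_n<0\}$ to be bounded, so $S(v_n)\setminus E$ is bounded. This proves (III).

### The case $K\ne\emptyset$: sufficiency

Take $v_n$ from (III). We glue pieces of the sets $S(v_n)$ into one compatible phase with (P). Put
$$C_n=\sup_m\int_{S(v_m)}|t\,v_n(t)|\,dt<\infty .$$

Start with $R_1=1$. Given $R_k$, let $I_k$ be the union of $[-R_k,R_k]$ and the free cells meeting it. This is a bounded interval, and each free cell is contained in it or disjoint from it. Choose $n_k$, larger than the preceding indices, with $\int_{I_k}|v_{n_k}|\le2$. Put $R_{k+1}=2R_k+C_{n_k}$. Define
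$$\xi=1_E\ \text{ on }I_1,\qquad\xi=1_{S(v_{n_k})}\ \text{ on }I_{k+1}\setminus I_k .$$
For each $j\geq0$,
$$\int_{I_{k+1}\setminus I_k}|t|^j\xi\le\frac1{R_k}\sup_m\int_{S(v_m)}|t|^{j+1},$$
which is summable in $k$. So $\xi$ is a compatible phase.

Let $v=v_{n_k}$. The contributions of $I_k$ and $I_{k+1}\setminus I_k$ to $\Delta(v;\xi)$ are at most $2$ and $D(v)$, respectively. Outside $I_{k+1}$,
$$\int_{\mathbb R\setminus I_{k+1}}v_+\xi\le\sum_{l>k}\frac{C_{n_k}}{R_l}\le2,\qquad\int_{\mathbb R\setminus I_{k+1}}v_-\le D(v)+\frac{C_{n_k}}{R_{k+1}}\le D(v)+1 .$$
Thus $\Delta(v_{n_k};\xi)\le5+2\sup_nD(v_n)$. So $\xi$ has (P), and Lemma 7 gives a solution. ∎

**Remark.** No condition inherited by subsets of $E$ can replace (III). Start from a solution with $0\notin A$ and $\rho$ indeterminate. Delete a closed interval from inside a component of $E$, adding its inner endpoint to $A$ and its outer endpoint to $B$. By Lemma 1(d), the new $\rho$ is comparable to the old one plus one new atom. By (M3), polynomials cannot approximate the indicator of that atom. So the new pair has no solution, although $E$ has become smaller.

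## 7. Proof of Theorem 2

**(a)** Choose a nondegenerate compact interval $Z\subset E$, or take $Z=[1,2]$ if $E=\emptyset$. Let $\xi=\frac12$ on $Z$ and $\xi=1_E$ elsewhere. The measure $\xi\,dt/|t|$ is determinate, being either dominated by $1_E\,dt/|t|$ or compactly supported. Testing with squares of polynomials gives
$$d_1(\xi)\le\kappa(\xi\,dt/|t|)=0 .$$
By Lemma 5, $\sigma_\xi^\circ$ is determinate. It is non-discrete by Lemma 1(c), so $\sigma_\xi$ is determinate by Lemma 2. By Lemma 6(b), $\xi$ has (P), and hence so does $1_E$. Lemma 7 gives a solution.

If $A$ and $B$ are bounded and $\int_Edt/|t|<\infty$, then $E$ contains no unbounded cell and is bounded. So (II) and determinacy are automatic.

**(b) Sufficiency.** Convexity and divergence imply $Q(x)/\log x\to\infty$. Put $\nu=1_E\,dt/|t|$ and $\tilde\nu=1_{\tilde E}\,ds/|s|$. Summing the upper bound over $x\in L\mathbb Z$ gives
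$$\int e^{\frac c2Q(|s|/2)}(1+s^4)\,d\tilde\nu<\infty .$$
By (M5), $(1+s^4)\tilde\nu$ is determinate. If $\tilde E=E$, it follows that $\nu$ is determinate.

In the other case, $\nu$ is the image of the even measure $\tilde\nu$ under $s\mapsto-s^2$. Polynomials are dense in $L^2((1+s^4)\tilde\nu)$. Taking even parts shows that they are dense in $L^2((1+t^2)\nu)$, so $\nu$ is determinate by (M2). Now apply (a).

**Necessity.** Suppose that $\int_1^\infty Q/x^2<\infty$ and that a solution exists, with phase $\xi$. Then $d_1(\xi)=0$ or $d_3(\xi)=0$. For $K=\emptyset$ this is (III). For $K\ne\emptyset$ it follows from Lemma 5, since $\sigma_\xi^\circ$ is determinate. Thus for each $\varepsilon>0$ there is a polynomial $p$ with
$$p(0)=1,\qquad\int_{|t|\ge1}\bigl(p_+\xi+p_-(1-\xi)\bigr)|t|^{-3}\,dt\le\varepsilon.\tag{9}$$
All constants below are independent of $p$ and $\varepsilon$.

Let $\psi(s)=s$ or $\psi(s)=-s^2$, according to the definition of $\tilde E$. Let $I=[x,x+L]$, where $|x|\ge x_0$ and $x_0$ is large. Then $|\psi|\ge1$ and $|\psi'|\ge1$ on $I$. Since $\xi$ is integrable and $\xi\ge1_E$,
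$$\int_{\psi(I)}(1-\xi)\ge\frac L2\ge\int_{\psi(I)}\xi\ge e^{-CQ(|x|)} .$$
The function $p\circ\psi$ either vanishes somewhere on $I$ or has constant sign there. In both cases, (9) gives
$$\min_I|p\circ\psi|\le C_1\varepsilon\,x^6e^{CQ(|x|)}.\tag{10}$$

Put $r=x_0+L$. By (M6), there is an entire $\varphi$ of exponential type at most $1/(2r)$ with
$$\varphi(0)=1,\qquad|\varphi(s)|\le C_2\exp\bigl(-CQ(|s|+L)-\sqrt{|s|}\bigr)\quad(s\in\mathbb R).$$
The function $\Phi=\varphi\cdot(p\circ\psi)$ is bounded on $\mathbb R$ and has type at most $1/(2r)$. By (10), every real point is within distance $r$ of a real point where $|\Phi|\le C_3\varepsilon$. Bernstein's inequality gives
$$\|\Phi\|_\infty\le C_3\varepsilon+r\|\Phi'\|_\infty\le C_3\varepsilon+\tfrac12\|\Phi\|_\infty .$$
Hence $1=\Phi(0)\le2C_3\varepsilon$, which is false for small $\varepsilon$. ∎

## 8. Proof of Theorem 3

Let $\xi$ be the phase of a solution. Every compatible full phase $\zeta$ that equals $\xi$ off a compact set gives a solution for every permitted $\theta$. For $K\ne\emptyset$, this holds because $\sigma_\zeta$ is determinate by Lemma 2. For $K=\emptyset$, we have $\zeta=\xi$, and the measures $\rho$ for different permitted $\theta$ are comparable.

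**(a)** Replacing $\xi$ by $1-\xi$ on finitely many free cells preserves compatibility and does not change the set of regular points. This gives infinitely many solutions if $N=\infty$, and at least $2^N$ otherwise.

If $|K|>0$, choose a compact set $Z\subset K\setminus\{0\}$ of positive measure, and replace $\xi$ on $Z$ by any constant in $(0,1)$. Near a regular point of the new phase, $Z$ must be null, so that point is regular for $\xi$ too. Hence the new phase is full, and there are infinitely many solutions.

If $0\in A$, infinitely many values of $\theta$ are permitted.

In the remaining case there are exactly $2^N$ compatible phases, each with one permitted $\theta$.

**(b)** The only compatible phase is $1_E$. Use the first paragraph, Lemma 3, and formulas (1) and (4).

**(c)** By (a), the first three conditions are necessary, and they give exactly one solution with $\theta<1$. Assume them. It remains to decide whether $(B,A)$ has a solution. Let $E^*$ be the set $E$ formed for $(B,A)$, so that $U=E\cup E^*$.

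If $\int_Udt/|t|=\infty$, then $E^*$ violates (II), so there is no such solution.

Suppose instead that $\int_Udt/|t|<\infty$. Every cell outside $U$ has an endpoint at $0$ or infinity, and $|K|=0$. If $A\cup B$ were unbounded, $U$ would contain almost all of a half-line, which is impossible. So $A$ and $B$ are bounded, and $(B,A)$ has a solution by Theorem 2(a). ∎

## 9. Springs and interior masses

The mass-spring perturbation of [6, 7] at the first site replaces $q_1$ by $\theta^2(q_1+h)$ and $b_1$ by $\theta b_1$. It equals $\gamma+(H-\gamma)(\theta)$, where $\gamma=\theta^2h/(1-\theta^2)$. For each given $\gamma$, Theorems 1–3 therefore apply to $(A-\gamma,B-\gamma)$.

For interior sites, [7] treats discrete spectrum. The non-discrete case reduces to the first-site problem with an additional eigenvalue condition. Let $T_n$ multiply $e_n$ by $\theta\in(0,1)$ and fix the other basis vectors.

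**Proposition 4.** *Let $n\ge2$ and $K\ne\emptyset$. There is a Jacobi operator $H$ with $\operatorname{spec}H=A$ and $\operatorname{spec}T_nHT_n=B$ if and only if there are*

- *a set $\Gamma\subset(A\cap B)\setminus K$ with at most $n-1$ points, and*
- *a solution $(H_1,\theta)$ for $(A\setminus\Gamma,B\setminus\Gamma)$ such that $H_1$, with its first row and column deleted, has at least $n-1$ eigenvalues, including all points of $\Gamma$.*

*In particular, if $A\cap B=K$ and $K$ has an isolated point, then (I)–(III) are necessary and sufficient for solvability at each site $n$.*

*Proof.* Delete row and column $n$ of $H$. Let $\omega_-$ and $\omega_+$ be the spectral measures of $b_{n-1}e_{n-1}$ and $b_ne_{n+1}$ for the two remaining blocks. Jacobi operators with non-discrete spectrum correspond bijectively to triples $(q_n,\omega_-,\omega_+)$ in which $\omega_-$ has exactly $n-1$ support points and $\omega_+$ is determinate and non-discrete.

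By Lemma 2, $\omega=\omega_-+\omega_+$ is determinate. So there is a Jacobi operator $H_1$ whose Weyl function satisfies
$$-\frac1{m(z)}=z-q_n+\int\frac{d\omega(t)}{t-z}.$$
The atoms of $\omega$ are the eigenvalues of $H_1$ with its first row and column deleted.

In $L^2(\omega_-)\oplus L^2(\omega_+)$, the cyclic subspace of $(1,1)$ is a copy of $L^2(\omega)$. Its orthogonal complement is spanned by one eigenvector for each common atom of $\omega_-$ and $\omega_+$. Hence
$$H\cong H_1\oplus\Lambda,\qquad T_nHT_n\cong H_1(\theta)\oplus\Lambda,$$
where $\Lambda$ is diagonal with the common atoms as entries. Let $\Gamma$ consist of the common atoms outside $K$. They are zeros of $m$, so by (4) they lie in neither $\operatorname{spec}H_1$ nor $\operatorname{spec}H_1(\theta)$. This proves necessity.

Conversely, given $H_1$, choose $n-1$ atoms of its measure $\omega$, including those in $\Gamma$. Give $\omega_-$ half the mass at each point of $\Gamma$ and all the mass at the other chosen atoms. Put $\omega_+=\omega-\omega_-$. The decomposition above gives the required $H$.

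Finally, if $A\cap B=K$, then $\Gamma=\emptyset$. Near an isolated point of $K$, the function $m$ has infinitely many consecutive poles, with a zero between each two. So $\omega$ has infinitely many atoms, and the eigenvalue condition is automatic. ∎
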